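\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dee}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathscr F}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\Lop}{\mathcal L}

\title{The Fujita Dichotomy without Heat Kernel Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether a semilinear heat equation has a global positive solution is usually decided, in critical cases, by means of heat kernel bounds. Laister and Sier\.z\k{e}ga (2020) obtained global solutions in $\R^n$ from a barrier which is a constant multiple of the linear flow, subject to an integral condition on the source. We show that, for superlinear sources and an arbitrary sub-Markovian semigroup, such a barrier exists whenever any global solution does. From this we obtain an explicit necessary and sufficient condition for Fujita blow-up, valid for every L\'evy operator on $\R^n$ and every random walk on a countable group. We also prove the sharp integral volume test for blow-up on an arbitrary complete Riemannian manifold, and extend it to fractional powers of the Laplacian and to jump processes.
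\end{abstract}

\section{Introduction}

This paper concerns non-negative solutions of
\begin{equation}\label{nhe}
u_t=-\Lop u+f(u),\qquad u(0)=\phi\ge0,
\end{equation}
where $S(t)=\e^{-t\Lop}$ is a sub-Markovian semigroup and $f(s)/s^\gamma$ is non-decreasing for some $\gamma>1$. We say that \eqref{nhe} has the \emph{Fujita property} if no non-zero datum gives rise to a global solution. Our aim is to decide when this happens, without assuming estimates for the kernel of $S(t)$.

For $\Lop=-\Delta$ on $\R^n$ and $f(u)=u^p$ the Fujita property holds precisely when $p\le1+2/n$ \cite{Fuj,Hay,KST}. The fractional Laplacian was treated in \cite{Sug}, and integral criteria for more general sources were given in \cite{KST,LS2}.

Our starting point is the work of Laister and Sier\.z\k{e}ga \cite{LS1} on well-posedness in $L^1(\R^n)$. They compare the solution with a constant multiple of $S(t)\phi$, so that the source enters only through a time integral of its linear growth rate. With $\ell(s)=f(s)/s$, their argument gives global solutions for small multiples of $\phi$ as soon as
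\begin{equation}\label{suff}
\int_0^\infty \ell\bigl(\kappa\|S(t)\phi\|_\infty\bigr)\,\dee t<\infty\qquad\text{for some }\kappa>0 .
\end{equation}
For powers, conditions of this type go back to Weissler \cite{W81} and Meier \cite{Mei}. The argument works for any semigroup.

The standard blow-up criterion of the same generality asks that $t\,\ell(\|S(t)\phi\|_\infty)$ be large at a single time. This leaves a gap which contains the usual critical cases. Recent abstract treatments are \cite{CFL,MP}; in \cite{MP} the critical power is reached for conservative spaces by means of a lower heat kernel estimate. Two problems remain:
\begin{enumerate}
\item[(A)] characterise the Fujita property when $\Lop$ is an arbitrary translation invariant generator;
\item[(B)] find the sharp condition on volume growth which forces the Fujita property on an arbitrary complete manifold.
\end{enumerate}

Problem (A) has been studied one class of operators at a time. For dispersal operators $u-J*u$ see \cite{GQ}, and \cite{Alf}, where $1-\hat J$ is assumed to behave like a power at the origin; for sub-Laplacians on unimodular Lie groups see \cite{RY}. Theorem~\ref{thm:group} shows that \eqref{suff} is also necessary, for every convolution semigroup on an abelian or countable group. No symmetry, scaling or moment condition is needed. On $\R^n$ the criterion can be read off from the symbol (Corollary~\ref{cor:levy}), and for powers we also determine the life span (Corollary~\ref{cor:life}).

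In problem (B), let $V(R)$ be the volume of the ball of radius $R$ about a fixed point. Following Zhang \cite{Zha}, the Fujita property for $f(u)=u^p$ was established under pointwise bounds, the best being of the form
\[
V(R)\le CR^{2/(p-1)}(\log R)^{1/(p-1)};
\]
see \cite{MMP,GSXX}. For the stationary inequality $\Delta u+u^p\le0$, Grigor'yan, Sun and Verbitsky \cite{GSV} conjectured that such bounds can be replaced by an integral test. The parabolic counterpart of their conjecture is that
\begin{equation}\label{vol}
\int_1^\infty\frac{R}{V(R)^{p-1}}\,\dee R=\infty
\end{equation}
implies the Fujita property, with no further geometric assumption. We prove this in Theorem~\ref{thm:vol} and Corollary~\ref{cor:man}, for general sources, for Dirichlet forms with jumps, and for the fractional powers of their generators. We recall recent announcements by Gu, Hao, Huang and Sun of integral volume tests for pure powers on weighted graphs, obtained from resolvents and flow decompositions. We have not been able to consult that work, and we claim no priority for that case or for the use of the resolvent.

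Both theorems rest on Proposition~\ref{prop:nec}, a converse to the barrier argument. Its pointwise part is a semigroup version of inequalities of Brezis and Cabr\'e \cite{BC}, Kalton and Verbitsky \cite{KV} and Grigor'yan and Verbitsky \cite{GV}. What we mainly use is its integrated part, which says that $f(S(t)\phi)$ must be integrable in space and time. This quantity can be bounded from below with no information on where the heat is located. On groups we do so by Young's inequality. In the geometric case we use Hardy's inequality and a test function of Picone type, in the spirit of \cite{MiPo}. Example~\ref{eg:star} shows that \eqref{suff} is not necessary on a general space.

\section{Global Existence and Blow-up}

\subsection{Preliminaries}

Throughout, $(X,m)$ is a $\sigma$-finite measure space and $\|\cdot\|_q$ is the norm of $L^q(X,m)$. We assume that $S(t)$ is a $C_0$-semigroup of positive contractions on $L^1$ with $\|S(t)\phi\|_\infty\le\|\phi\|_\infty$. We write $\D$ for the set of non-zero, non-negative functions in $L^1\cap L^\infty$. Our hypothesis on the source is
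\begin{flalign*}
\quad\textbf{(F)}\quad&f\colon[0,\infty)\to[0,\infty)\text{ is locally Lipschitz, and}&&\\
&f(s)/s^\gamma\text{ is non-decreasing on }(0,\infty)\text{ for some }\gamma>1 .&&
\end{flalign*}
Convexity is not required. Put $\ell(s)=f(s)/s$ and $\ell(0)=0$. Under \textbf{(F)} both $f$ and $\ell$ are non-decreasing, and
\begin{equation}\label{scale}
f(\theta s)\le\theta^\gamma f(s),\qquad \ell(\theta s)\le\theta^{\gamma-1}\ell(s),\qquad 0\le\theta\le1 .
\end{equation}
Moreover, for measurable $g\ge0$ and $\lambda>0$,
\begin{equation}\label{level}
\int_X f(g)\,\dee m\ge\ell(\lambda)\,\lambda^{1-\gamma}\int_{\{g>\lambda\}}g^\gamma\,\dee m .
\end{equation}

For non-negative measurable $u$ and $\phi$ let
\[
\F(u;\phi)(t)=S(t)\phi+\int_0^tS(t-s)f(u(s))\,\dee s ,
\]
where non-integrable arguments are treated by monotone approximation.

\begin{definition}
Let $0<T\le\infty$. A measurable function $u\colon X\times(0,T)\to[0,\infty)$ is a \emph{supersolution} of \eqref{nhe} if $\F(u;\phi)\le u$ a.e., and a \emph{solution} if equality holds. It is \emph{global} if $T=\infty$.
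\end{definition}

If $w$ is a supersolution, the iterates $u_0=S(t)\phi$, $u_{k+1}=\F(u_k;\phi)$ increase to a solution $u\le w$. A supersolution for $\phi$ is also one for every smaller datum. Hence the Fujita property holds if and only if no $\phi\in\D$ has a global supersolution.

For $\phi\in\D$ the contraction mapping theorem gives a unique locally bounded solution in $C([0,T_{\max}),L^1)$, which is unbounded if $T_{\max}<\infty$. Under the Fujita property, therefore, every such solution blows up in finite time.

\subsection{The Barrier}

The following is the argument of \cite[Section 2]{LS1}, stated for a general semigroup.

\begin{lemma}\label{lem:bar}
Assume \textbf{\emph{(F)}} and let $\phi\in\D$. If $\int_0^T\ell(2\|S(t)\phi\|_\infty)\,\dee t\le1/2$, then $2S(t)\phi$ is a supersolution on $(0,T)$. In particular, if \eqref{suff} holds then the solution with datum $\delta\phi$ is global for all small $\delta>0$.
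\end{lemma}

\begin{proof}
Let $h(t)=S(t)\phi$. Since $\ell$ is non-decreasing,
\[
S(t-s)f(2h(s))\le\ell(2\|h(s)\|_\infty)\,2h(t),
\]
and integration in $s$ gives $\F(2h;\phi)\le2h$. If \eqref{suff} holds and $2\delta\le\kappa$, then by \eqref{scale}
\[
\int_0^\infty\ell(2\delta\|h(t)\|_\infty)\,\dee t\le(2\delta/\kappa)^{\gamma-1}\int_0^\infty\ell(\kappa\|h(t)\|_\infty)\,\dee t .
\]
The right-hand side is at most $1/2$ for small $\delta$.
\end{proof}

\subsection{A Converse}

\begin{proposition}\label{prop:nec}
Assume \textbf{\emph{(F)}}, let $\phi\in\D$ and put $h(t)=S(t)\phi$. If \eqref{nhe} has a supersolution $u$ on $(0,T)$, then
\begin{equation}\label{mass}
\int_0^T\!\!\int_X f(h)\,\dee m\,\dee t\le\frac{\|\phi\|_1}{\gamma-1}
\end{equation}
and
\begin{equation}\label{point}
\int_0^tS(t-s)f(h(s))\,\dee s\le\frac{h(t)}{\gamma-1},\qquad 0<t<T .
\end{equation}
\end{proposition}

\begin{proof}
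Fix $t_*<T$ and $N>0$. The function $f_N(s)=f(\min\{s,N\})$ is globally Lipschitz and non-decreasing. The Picard iterates for the source $f_N$, started at $h$, increase and lie below $u$. They converge in $C([0,t_*],L^1)$ to a solution $v$ of the truncated problem, and $h\le v\le u$ a.e. Put
\[
\theta=h/v\in[0,1],\qquad D=\theta^\gamma v,\qquad q=\theta^\gamma f_N(v),
\]
with $\theta=0$ where $v=0$. Then $D\ge0$ and $D(0)=\phi$. The map $(a,b)\mapsto(a/b)^\gamma f_N(b)$ has bounded first derivatives on the convex set $\{0\le a\le b\}$, so $q\in C([0,t_*],L^1)$.

For $0\le a\le b$ we have
\[
a^\gamma b^{1-\gamma}=\max_{0\le\sigma\le1}\bigl\{\gamma\sigma^{\gamma-1}a-(\gamma-1)\sigma^\gamma b\bigr\},
\]
the maximum being attained at $\sigma=a/b$. Let $0\le s<t\le t_*$. By positivity of the semigroup, for each $\sigma\in[0,1]$,
\[
S(t-s)D(s)\ge\gamma\sigma^{\gamma-1}h(t)-(\gamma-1)\sigma^\gamma S(t-s)v(s)\quad\text{a.e.}
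\]
By continuity in $\sigma$ the null set can be chosen independently of $\sigma$, so we may take $\sigma=\theta(t)$. Using the equation for $v$ on $[s,t]$, we obtain
\[
S(t-s)D(s)\ge D(t)+(\gamma-1)\,\theta(t)^\gamma\int_s^tS(t-r)f_N(v(r))\,\dee r .
\]
Since $f_N(v)\in C([0,t_*],L^1)$ and $S$ is strongly continuous, the integral equals $(t-s)f_N(v(t))$ up to an error which is $o(t-s)$ in $L^1$, uniformly on $[0,t_*]$. Hence
\begin{equation}\label{step}
(\gamma-1)(t-s)\,q(t)\le S(t-s)D(s)-D(t)+E(s,t),
\end{equation}
where $\|E(s,t)\|_1=o(t-s)$ uniformly.

Apply \eqref{step} on each interval $[t_{j-1},t_j]$ of a uniform partition of $[0,t_*]$. Integrating over $X$, using that $S$ is an $L^1$ contraction, summing and refining the partition gives
\[
(\gamma-1)\int_0^{t_*}\!\!\int_Xq\,\dee m\,\dee t\le\|\phi\|_1 .
\]
If instead we apply $S(t_*-t_j)$ to the $j$th inequality and sum, the right-hand side telescopes. In the limit,
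\[
(\gamma-1)\int_0^{t_*}S(t_*-s)q(s)\,\dee s\le S(t_*)\phi .
\]

Where $u\le N$ we have $v\le N$, and so $q=\theta^\gamma f(v)\ge f(\theta v)=f(h)$ by \eqref{scale}. Thus $q\ge f(h)\one_{\{u\le N\}}$. As $u$ is finite, both claims follow by monotone convergence as $N\to\infty$.
\end{proof}

It follows that nothing is lost by restricting attention to barriers of the form used in \cite{LS1}.

\begin{theorem}[Universality of the Barrier]\label{thm:univ}
Assume \textbf{\emph{(F)}}, let $\phi\in\D$ and put $h(t)=S(t)\phi$. The following are equivalent:
\begin{itemize}
\item[(a)] for some $\delta>0$ there is a global solution with datum $\delta\phi$;
\item[(b)] there are $\kappa,C>0$ such that $\int_0^tS(t-s)f(\kappa h(s))\,\dee s\le Ch(t)$ for all $t>0$;
\item[(c)] for all small $\delta>0$, $2\delta h$ is a global supersolution with datum $\delta\phi$.
\end{itemize}
\end{theorem}

\begin{proof}
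By \eqref{point}, (a) implies (b). If (b) holds and $2\delta\le\kappa$, then \eqref{scale} gives
\[
\F(2\delta h;\delta\phi)\le\bigl(\delta+C(2\delta/\kappa)^\gamma\bigr)h .
\]
This is at most $2\delta h$ for small $\delta$, which is (c). Monotone iteration shows that (c) implies (a).
\end{proof}

\subsection{Translation Invariant Generators}

Let $X$ be a second countable, locally compact, unimodular group with Haar measure $m$ and identity $e$. Let $(\mu_t)_{t\ge0}$ be a weakly continuous convolution semigroup of probability measures with $\mu_0=\delta_e$, and put $S(t)\phi=\phi*\mu_t$. Fix a compact neighbourhood $U$ of $e$. The \emph{concentration function}
\[
Q(t)=\|S(t)\one_U\|_\infty\in(0,1]
\]
is non-increasing. We assume
\begin{flalign*}
\quad\textbf{(G)}\quad&\text{either $X$ is abelian, or $\mu_1$ has a density $p_1\le\textstyle\sum_jc_j\one_{x_jU}$,}&&\\
&\text{where $x_j\in X$, $c_j\ge0$ and $\textstyle\sum_jc_j<\infty$.}&&
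\end{flalign*}
The second alternative always holds on a countable group.

The left translations $\tau_y\phi(x)=\phi(y^{-1}x)$ commute with $S(t)$ and preserve every $L^q$ norm. If $g\ge0$ is continuous and non-zero, then by compactness there are $C>0$ and finitely many $y_i$ with
\begin{equation}\label{cover}
\one_U\le C\sum_i\tau_{y_i}g .
\end{equation}
Similarly, a compactly supported $\phi\in\D$ is dominated by a finite combination of translates of $\one_U$, so that
\begin{equation}\label{upperQ}
\|S(t)\phi\|_\infty\le C\,Q(t).
\end{equation}

\begin{lemma}\label{lem:young}
Assume \textbf{\emph{(G)}}. Let $\gamma>1$, $\gamma'=\gamma/(\gamma-1)$, and let $k\ge\gamma'$ be an integer. For each $\phi\in\D$ there is $c>0$ such that
\[
\|S(t)\phi\|_\gamma^\gamma\ge c\,Q(kt)^{\gamma-1},\qquad t\ge1 .
\]
\end{lemma}

\begin{proof}
We may assume $\|\phi\|_1=1$. Let $g\ge0$ with $\|g\|_1=1$, and put $k'=k/(k-1)\le\gamma$. Young's inequality, which holds on every unimodular group, followed by interpolation between $L^1$ and $L^\gamma$, gives
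\begin{equation}\label{young}
\|g^{*k}\|_\infty\le\|g\|_{k'}^k\le\|g\|_\gamma^{\gamma'} .
\end{equation}
It suffices to prove that $Q(kt)\le C\|S(t)\phi\|_\gamma^{\gamma'}$.

Suppose that $X$ is abelian. Then $(S(t)\phi)^{*k}=S(kt)\phi^{*k}$. Since $k\ge2$ and $\phi\in L^1\cap L^\infty$, the function $\phi^{*k}$ is continuous and non-zero. By \eqref{cover} and \eqref{young},
\[
Q(kt)\le C\|S(kt)\phi^{*k}\|_\infty\le C\|S(t)\phi\|_\gamma^{\gamma'} .
\]

In the second case of \textbf{(G)}, $p_1$ is bounded, so $S(1)\phi=\phi*p_1$ is continuous and non-zero. By \eqref{cover}, $p_1\le\sum_jc_j'\,\tau_{y_j}S(1)\phi$ with $\sum_jc_j'<\infty$. For $t\ge1$ the measure $\mu_t$ has density $p_t=S(t-1)p_1$, and therefore $\|p_t\|_\gamma\le C\|S(t)\phi\|_\gamma$. By \eqref{young},
\[
Q(kt)\le m(U)\,\|p_t^{*k}\|_\infty\le m(U)\,\|p_t\|_\gamma^{\gamma'}\le C\|S(t)\phi\|_\gamma^{\gamma'} .\qedhere
\]
\end{proof}

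We can now answer problem (A).

\begin{theorem}[Dichotomy on Groups]\label{thm:group}
Assume \textbf{\emph{(F)}} and \textbf{\emph{(G)}}. Then \eqref{nhe} has the Fujita property if and only if
\begin{equation}\label{crit}
\int_0^\infty\ell(\kappa Q(t))\,\dee t=\infty\qquad\text{for every }\kappa>0 .
\end{equation}
If \eqref{crit} fails, then for each compactly supported $\phi\in\D$ and all small $\delta>0$ the solution with datum $\delta\phi$ is global and bounded above by $2\delta S(t)\phi$.
\end{theorem}

\begin{proof}
If \eqref{crit} fails, then \eqref{suff} holds by \eqref{upperQ}, and Lemma~\ref{lem:bar} applies.

Conversely, suppose that some $\phi\in\D$ has a global supersolution. Decreasing $\phi$, we may assume $\|\phi\|_1\le1$. Let $h(t)=S(t)\phi$, take $k$ and $c$ from Lemma~\ref{lem:young}, and put
\[
\kappa=(c/2)^{1/(\gamma-1)},\qquad\lambda=\kappa Q(kt),\qquad t\ge1 .
\]
Then $\|h(t)\|_\gamma^\gamma\ge2\lambda^{\gamma-1}$. The set $\{h(t)\le\lambda\}$ contributes at most $\lambda^{\gamma-1}\|h(t)\|_1\le\lambda^{\gamma-1}$ to this integral. Hence by \eqref{level},
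\[
\int_Xf(h(t))\,\dee m\ge\ell(\kappa Q(kt)),\qquad t\ge1 .
\]
By \eqref{mass} the right-hand side is integrable on $(1,\infty)$, so \eqref{crit} fails.
\end{proof}

\subsection{The Volume Test}

Now let $X$ be a locally compact separable metric space and $m$ a Radon measure of full support. Let $\E$ be a regular symmetric Dirichlet form on $L^2(X,m)$ with no killing part, and let $\A\ge0$ be its self-adjoint operator. We use the following facts from \cite[Sections 1.4 and 3.2]{FOT}, taking quasi-continuous versions throughout.

The bounded elements of the domain $D(\E)$ form an algebra, which is stable under composition with Lipschitz functions vanishing at zero. The form decomposes as
\[
\E(u,v)=\int_X\dee\Gamma^c(u,v)+\frac12\iint\bigl(u(x)-u(y)\bigr)\bigl(v(x)-v(y)\bigr)\,J(\dee x,\dee y),
\]
where $J$ is symmetric and $\Gamma^c$ obeys the Leibniz rule, the chain rule and the Cauchy--Schwarz inequality. On a manifold, $\dee\Gamma^c(u,v)=\nabla u\cdot\nabla v\,\dee m$ and $J=0$. We put
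\[
\Gamma(\chi)(\dee x)=\Gamma^c(\chi,\chi)(\dee x)+\int_{y\in X}\bigl(\chi(x)-\chi(y)\bigr)^2J(\dee x,\dee y).
\]

Our only geometric hypothesis involves a non-decreasing function $V\colon[1,\infty)\to(0,\infty)$:
\begin{flalign*}
\quad\textbf{(V)}\quad&\text{there are $\chi_R\in D(\E)\cap C_c(X)$, $R\ge1$, such that $0\le\chi_R\le1$,}&&\\
&\text{$\Gamma(\chi_R)\le R^{-2}m$, \ $m\{\chi_R>0\}\le V(R)$, \ and $\chi_R\to1$ pointwise as $R\to\infty$.}&&
\end{flalign*}
The first step is to show that the resolvent at scale $R$ cannot spread mass over a volume much larger than $V(R)$.

\begin{lemma}\label{lem:res}
Assume \textbf{\emph{(F)}} and \textbf{\emph{(V)}}. Let $\phi\in\D$, $w=(1+R^2\A)^{-1}\phi$ and $M=\int_X\phi\chi_R^2\,\dee m$. There is $c>0$, depending only on $\gamma$, such that
\[
\int_Xf(w)\,\dee m\ge cM\,\ell\bigl(cM/V(R)\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $M>0$. Write $\chi=\chi_R$ and $\Omega=\{\chi>0\}$. For $\lambda>0$ and $s\ge0$ define
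\[
\Theta(s)=1-(2+s/\lambda)^{1-\gamma},\qquad N(s)=\frac1{\Theta'(s)}=\frac{\lambda}{\gamma-1}(2+s/\lambda)^\gamma .
\]
Thus $\Theta$ is increasing and concave, with values in $[1-2^{1-\gamma},1)$. The function $w$ is non-negative, bounded and in $D(\E)$. Hence $\zeta=\chi^2/\Theta(w)$ belongs to $D(\E)$, and
\begin{equation}\label{test}
M\le\int_X\phi\,\zeta\,\dee m=\int_Xw\,\zeta\,\dee m+R^2\E(w,\zeta).
\end{equation}

For the local part of $\E(w,\zeta)$, completing the square gives
\[
\dee\Gamma^c(w,\zeta)=\frac{2\chi}{\Theta(w)}\,\dee\Gamma^c(w,\chi)-\frac{\chi^2\,\Theta'(w)}{\Theta(w)^2}\,\dee\Gamma^c(w,w)\le\one_\Omega N(w)\,\dee\Gamma^c(\chi,\chi).
\]
By symmetry, the jump part is the integral of $(w(x)-w(y))(\zeta(x)-\zeta(y))$ against $J$ over the pairs with $w(x)>w(y)$. For such a pair, the Cauchy--Schwarz inequality and the concavity of $\Theta$ give
\[
\zeta(x)-\zeta(y)\le\frac{(\chi(x)-\chi(y))^2}{\Theta(w(x))-\Theta(w(y))}\le\frac{N(w(x))\,(\chi(x)-\chi(y))^2}{w(x)-w(y)} .
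\]
In addition, $\zeta(x)-\zeta(y)\le0$ when $x\notin\Omega$. Adding the two parts and using \textbf{(V)},
\[
\E(w,\zeta)\le\int_\Omega N(w)\,\dee\Gamma(\chi)\le R^{-2}\int_\Omega N(w)\,\dee m .
\]

With constants depending only on $\gamma$, we have $s/\Theta(s)\le CN(s)$ and
\[
N(s)\le C\bigl(\lambda+\lambda^{1-\gamma}s^\gamma\one_{\{s>\lambda\}}\bigr).
\]
So \eqref{test} yields
\[
M\le C_1\Bigl(\lambda V(R)+\lambda^{1-\gamma}\int_{\{w>\lambda\}}w^\gamma\,\dee m\Bigr),\qquad C_1=C_1(\gamma).
\]
Choose $\lambda=M/(2C_1V(R))$ and apply \eqref{level}. The claim follows with $c=1/(2C_1)$.
\end{proof}

The second step passes from the semigroup to its resolvent.

\begin{lemma}\label{lem:hardy}
Assume \textbf{\emph{(F)}}. Let $h\ge0$ be measurable on $X\times(0,\infty)$ and put $H(T)=\int_0^\infty\e^{-\sigma}h(\sigma T)\,\dee\sigma$. Then
\[
\int_0^\infty\!\!\int_Xf\bigl(H(T)/2\bigr)\,\dee m\,\dee T\le C(\gamma)\int_0^\infty\!\!\int_Xf(h(t))\,\dee m\,\dee t .
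\]
\end{lemma}

\begin{proof}
Let $g(s)=\int_0^sf(r)^{1/\gamma}r^{-1}\,\dee r$. By \textbf{(F)} the integrand is non-decreasing. Hence $g$ is convex and $f(s/2)\le g(s)^\gamma\le f(s)$. By Jensen's inequality,
\[
g(H(T))\le\int_0^\infty\e^{-\sigma}g(h(\sigma T))\,\dee\sigma .
\]
Minkowski's inequality in $L^\gamma(X\times(0,\infty))$ now gives
\[
\|g(H)\|_{L^\gamma}\le\|g(h)\|_{L^\gamma}\int_0^\infty\e^{-\sigma}\sigma^{-1/\gamma}\,\dee\sigma ,
\]
and the last integral is finite because $\gamma>1$.
\end{proof}

For $0<\alpha\le2$ the semigroup generated by $-\A^{\alpha/2}$ is symmetric and sub-Markovian. It therefore extends to $L^1$ and satisfies our standing assumptions.

\begin{theorem}[Volume Test]\label{thm:vol}
Assume \textbf{\emph{(F)}} and \textbf{\emph{(V)}}, and let $\Lop=\A^{\alpha/2}$ with $0<\alpha\le2$. If
\begin{equation}\label{volgen}
\int_1^\infty R^{\alpha-1}\,\ell\bigl(\kappa/V(R)\bigr)\,\dee R=\infty\qquad\text{for every }\kappa>0,
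\end{equation}
then \eqref{nhe} has the Fujita property.
\end{theorem}

\begin{proof}
Suppose that some $\phi\in\D$ has a global supersolution. For $h(t)=S(t)\phi$, the function in Lemma~\ref{lem:hardy} is $H(T)=(1+T\Lop)^{-1}\phi$. By that lemma and \eqref{mass}, with $T=R^\alpha$,
\begin{equation}\label{fin}
\int_0^\infty R^{\alpha-1}\int_Xf\bigl(H(R^\alpha)/2\bigr)\,\dee m\,\dee R<\infty .
\end{equation}

We claim that
\begin{equation}\label{rescomp}
H(R^\alpha)\ge c_\alpha(1+R^2\A)^{-1}\phi
\end{equation}
with $c_\alpha>0$ depending only on $\alpha$. For $\alpha=2$ this is an identity. For $a=\alpha/2<1$ and $B=R^2\A$ we use Kato's formula \cite{Kato},
\[
(1+B^a)^{-1}\phi=\frac{\sin\pi a}{\pi}\int_0^\infty\frac{s^a}{1+2s^a\cos\pi a+s^{2a}}\,(s+B)^{-1}\phi\,\dee s .
\]
The integrand is non-negative, and $(s+B)^{-1}\phi\ge(1+B)^{-1}\phi$ for $s\le1$. Restricting the integral to $(0,1)$ proves \eqref{rescomp}.

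Now apply Lemma~\ref{lem:res} to $\tilde\phi=c_\alpha\phi/2$. By dominated convergence, $\int_X\tilde\phi\chi_R^2\,\dee m\ge\|\tilde\phi\|_1/2$ for all large $R$. With $\kappa=c\|\tilde\phi\|_1/2$ we obtain, for such $R$,
\[
\int_Xf\bigl(H(R^\alpha)/2\bigr)\,\dee m\ge\kappa\,\ell\bigl(\kappa/V(R)\bigr).
\]
In view of \eqref{fin}, this contradicts \eqref{volgen}.
\end{proof}

\section{Special Cases}

\subsection{L\'evy Operators and Random Walks}

Let $-\Lop$ generate an arbitrary L\'evy process on $\R^n$, so that $\hat\mu_t(\xi)=\e^{-t\psi(\xi)}$. Put
\[
P(t)=\int_{|\xi|\le1}\e^{-t\operatorname{Re}\psi(\xi)}\,\dee\xi .
\]

\begin{corollary}\label{cor:levy}
Assume \textbf{\emph{(F)}}. Then \eqref{nhe} has the Fujita property if and only if
\[
\int_0^\infty\ell(\kappa P(t))\,\dee t=\infty\qquad\text{for every }\kappa>0 .
\]
For $f(u)=u^2$ the condition reads $\int_{|\xi|\le1}\dee\xi/\operatorname{Re}\psi(\xi)=\infty$.
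\end{corollary}

\begin{proof}
By Theorem~\ref{thm:group} it suffices to show that $cP(2t)\le Q(t)\le CP(t)$. These are the classical concentration inequalities of Esseen; we include the proof. Let $U$ be the closed unit ball. Then $\hat{\one}_U\ge m(U)\cos1$ on $\{|\xi|\le1\}$, and Plancherel's theorem gives
\[
m(U)\,Q(t)\ge\|S(t)\one_U\|_2^2\ge cP(2t).
\]
Next let $g\ge0$ be a non-zero Schwartz function with $\hat g$ supported in $\{|\xi|\le1\}$. By \eqref{cover} and Fourier inversion, $Q(t)\le C\|S(t)g\|_\infty\le CP(t)$. The last assertion follows from Fubini's theorem.
\end{proof}

\begin{example}
Suppose that $\operatorname{Re}\psi(\xi)$ is comparable to $|\xi|^\alpha(\log(2/|\xi|))^b$ for $0<|\xi|\le1$. Then $P(t)$ is comparable to $(t(\log t)^b)^{-n/\alpha}$ for large $t$. The critical exponent for $f(u)=u^p$ is $1+\alpha/n$, and it belongs to the blow-up range if and only if $b\le1$. The case $\alpha=2$, $b>0$ arises for $\Lop u=u-J*u$ when $J(x)$ is comparable to $|x|^{-n-2}(\log|x|)^{b-1}$ at infinity. Such kernels do not have the expansion assumed in \cite{Alf}.
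\end{example}

\begin{example}
For a symmetric random walk on a countable group take $U=\{e\}$. Then $Q(t)=\mu_t(\{e\})$, by the Cauchy--Schwarz inequality. So $f(u)=u^p$ has the Fujita property if and only if $\int_0^\infty\mu_t(\{e\})^{p-1}\,\dee t=\infty$. For $p=2$ this says exactly that the walk is recurrent.
\end{example}

The same integral determines how long small solutions survive.

\begin{corollary}\label{cor:life}
Assume \textbf{\emph{(G)}}, let $f(u)=u^p$ with $p>1$, and suppose that $\int_0^\infty Q(t)^{p-1}\,\dee t=\infty$. Let $\phi\in\D$ have compact support, and let $T_\varepsilon$ be the maximal existence time for the datum $\varepsilon\phi$. Then there are $c,C>0$ such that
\[
c\le\varepsilon^{p-1}\int_0^{T_\varepsilon}Q(t)^{p-1}\,\dee t\le C,\qquad0<\varepsilon\le1 .
\]
\end{corollary}

\begin{proof}
The lower bound follows from Lemma~\ref{lem:bar} and \eqref{upperQ}. For the upper bound we may assume $T_\varepsilon>1$. By \eqref{mass} and Lemma~\ref{lem:young} with $\gamma=p$,
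\[
\varepsilon^{p-1}\int_1^{T_\varepsilon}Q(kt)^{p-1}\,\dee t\le C .
\]
Since $Q\le1$, we also have $\int_0^{T_\varepsilon}Q(t)^{p-1}\,\dee t\le k+k\int_1^{T_\varepsilon}Q(kt)^{p-1}\,\dee t$.
\end{proof}

\subsection{Manifolds and Graphs}

The next result answers problem (B). For $\alpha=2$ and $f(u)=u^p$, condition \eqref{volgen} is exactly \eqref{vol}.

\begin{corollary}\label{cor:man}
Let $X$ be a complete connected Riemannian manifold, $o\in X$ and $V(R)=m(B(o,R))$. Assume \textbf{\emph{(F)}} and let $\Lop=(-\Delta)^{\alpha/2}$ with $0<\alpha\le2$.
\begin{itemize}
\item[(a)] If \eqref{volgen} holds, then \eqref{nhe} has the Fujita property.
\item[(b)] If $X$ has non-negative Ricci curvature, then \eqref{volgen} is also necessary for the Fujita property.
\end{itemize}
\end{corollary}

\begin{proof}
(a) The functions $\chi_R=(1-d(o,\cdot)/R)_+$ have compact support by completeness, and $|\nabla\chi_R|\le1/R$ a.e. So \textbf{(V)} holds and Theorem~\ref{thm:vol} applies.

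(b) Let $n=\dim X$ and let $p_t$ be the heat kernel of $\Delta$. By \cite{LY}, $p_t(o,x)\le C/V(\sqrt t)$ for all $x$ and $t$. By the Bishop--Gromov theorem, $V(r)\le(r/s)^nV(s)$ for $s\le r$.

Take $\phi=p_1(o,\cdot)\in\D$. By subordination, $S(t)\phi$ is the expectation of $p_{1+t^{2/\alpha}Y}(o,\cdot)$. Here $Y=1$ if $\alpha=2$, and otherwise $Y$ is a positive $\alpha/2$-stable variable, which has finite negative moments of all orders. Therefore
\[
\|S(t)\phi\|_\infty\le\frac{C\,\mathbb E\bigl[1+Y^{-n/2}\bigr]}{V(t^{1/\alpha})} .
\]
If \eqref{volgen} fails, the substitution $t=R^\alpha$ shows that \eqref{suff} holds. Lemma~\ref{lem:bar} then gives a global solution.
\end{proof}

\begin{example}
Every complete manifold with
\[
V(R)\le CR^{2/(p-1)}(\log R\,\log\log R)^{1/(p-1)}\qquad\text{for large }R
\]
has the Fujita property for $u_t=\Delta u+u^p$. This growth is beyond the pointwise conditions of \cite{MMP,GSXX}.
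\end{example}

Part (a) holds, with the same proof, for weighted manifolds. The same cut-off functions also work on a weighted graph with edge weights $b(x,y)$ and a metric $d$ whose balls are finite and which satisfies
\[
\sum_yb(x,y)\,d(x,y)^2\le m(x).
\]
No bound on the vertex degrees or on the lengths of the edges is needed.

\subsection{An Inhomogeneous Space}

Theorem~\ref{thm:group} might suggest that \eqref{suff} is always necessary. It is not, because the supremum of $S(t)\phi$ may be attained in different, weakly connected places at different times.

\begin{example}\label{eg:star}
Let $X=\{0,1,2,\dots\}$ with counting measure, let $f(u)=u^2$, and put $c_j=4^{-j-5}$ for $j\ge1$. Define the bounded symmetric operator
\[
(\Lop u)_0=u_0+\sum_{j\ge1}c_j(u_0-u_j),\qquad(\Lop u)_j=c_j(u_j-u_0)\quad(j\ge1).
\]
For any $\phi\in\D$, the function $h=S(t)\phi$ satisfies $h_0\ge c>0$ on $[1,2]$. Hence $h_j(t)\ge c\,c_j\e^{-c_jt}$ for $t\ge2$. Choosing $j$ with $1/4<c_jt\le1$ gives $\|h(t)\|_\infty\ge c'/t$ for large $t$. So \eqref{suff} fails for every $\phi\in\D$.

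Nevertheless global solutions exist. Let $s=t+36$ and $\beta_j=(1+c_js/3)^{-3/2}$, and put
\[
u_0=\tfrac18s^{-3/2},\qquad u_j=\tfrac18\bigl(2-6s^{-1/2}\bigr)c_j\beta_j .
\]
We have $1\le2-6s^{-1/2}\le2$, $\beta_j'\ge-c_j\beta_j/2$ and $u_j\le c_j/4$. Moreover,
\[
\beta_j^{-1}\le\sqrt2\,\bigl(1+(c_js/3)^{3/2}\bigr)\le3+\tfrac14c_js^{3/2}.
\]
Consequently
\[
u_j'+c_ju_j-u_j^2\ge\tfrac18c_j\beta_j\bigl(3s^{-3/2}+\tfrac14c_j\bigr)\ge c_ju_0 .
\]
At the vertex $0$, since $\sum_jc_j^{1/2}=1/32$,
\[
\sum_{j\ge1}c_ju_j\le2\cdot3^{3/2}u_0\sum_{j\ge1}c_j^{1/2}\le\tfrac12u_0\le u_0'+u_0-u_0^2 .
\]
Thus $u_t+\Lop u\ge u^2$, and $u$ is a global supersolution with datum $u(0)\in\D$.
\end{example}

\section{Concluding remarks}

We have shown that the barrier of \cite{LS1} detects global solutions whenever they exist. On groups this gives a complete and explicit answer to Fujita's problem, and on manifolds it gives the integral volume test. On a general space the exact criterion is Theorem~\ref{thm:univ}(b), and by Example~\ref{eg:star} it cannot be reduced to \eqref{suff}.

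The results also apply to sources such as $u^p(1-u)$, for which $f(s)/s^\gamma$ is non-decreasing only on some interval $(0,s_0]$. Replace $f$ by $f(s_0)(s/s_0)^\gamma$ for $s>s_0$, and restart a given solution at a late time. Conditions \eqref{crit} and \eqref{volgen} then imply that no non-trivial non-negative solution tends to zero uniformly. We have not addressed whether such solutions converge to a positive equilibrium.

The strict inequality $\gamma>1$ is used in Proposition~\ref{prop:nec} and in Lemmas~\ref{lem:young}, \ref{lem:res} and~\ref{lem:hardy}. Our arguments therefore do not cover sources such as $u/|\log u|^a$ near zero, which are the natural ones on spaces of superpolynomial growth.

\begin{thebibliography}{99}

\bibitem{Alf}
M.~Alfaro. Fujita blow up phenomena and hair trigger effect: the role of dispersal tails. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 34 (2017), 1309--1327.

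\bibitem{BC}
H.~Brezis and X.~Cabr\'e. Some simple nonlinear PDE's without solutions. Boll. Unione Mat. Ital. (8), 1-B (1998), 223--262.

\bibitem{CFL}
R.~Castillo, R.~Freire and M.~Loayza. Global and nonglobal solutions for an abstract semilinear heat equation. arXiv:2610.04550 (2026).

\bibitem{Fuj}
H.~Fujita. On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$. J. Fac. Sci. Univ. Tokyo Sect. I, 13 (1966), 109--124.

\bibitem{FOT}
M.~Fukushima, Y.~Oshima and M.~Takeda. Dirichlet Forms and Symmetric Markov Processes (2nd edition). De Gruyter, Berlin, 2011.

\bibitem{GQ}
J.~Garc\'ia-Meli\'an and F.~Quir\'os. Fujita exponents for evolution problems with nonlocal diffusion. J. Evol. Equ., 10 (2010), 147--161.

\bibitem{GSV}
A.~Grigor'yan, Y.~Sun and I.~Verbitsky. Superlinear elliptic inequalities on manifolds. J. Funct. Anal., 278 (2020), 108444.

\bibitem{GV}
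A.~Grigor'yan and I.~Verbitsky. Pointwise estimates of solutions to nonlinear equations for nonlocal operators. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), 20 (2020), 721--750.

\bibitem{GSXX}
Q.~Gu, Y.~Sun, J.~Xiao and F.~Xu. Global positive solution to a semi-linear parabolic equation with potential on Riemannian manifold. Calc. Var. Partial Differential Equations, 59 (2020), 170.

\bibitem{Hay}
K.~Hayakawa. On nonexistence of global solutions of some semilinear parabolic differential equations. Proc. Japan Acad., 49 (1973), 503--505.

\bibitem{KV}
N.J.~Kalton and I.E.~Verbitsky. Nonlinear equations and weighted norm inequalities. Trans. Amer. Math. Soc., 351 (1999), 3441--3497.

\bibitem{Kato}
T.~Kato. Note on fractional powers of linear operators. Proc. Japan Acad., 36 (1960), 94--96.

\bibitem{KST}
K.~Kobayashi, T.~Sirao and H.~Tanaka. On the growing up problem for semilinear heat equations. J. Math. Soc. Japan, 29 (1977), 407--424.

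\bibitem{LS1}
R.~Laister and M.~Sier\.z\k{e}ga. Well-posedness of semilinear heat equations in $L^1$. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 37 (2020), 709--725.

\bibitem{LS2}
R.~Laister and M.~Sier\.z\k{e}ga. A blow-up dichotomy for semilinear fractional heat equations. Math. Ann., 381 (2021), 75--90.

\bibitem{LY}
P.~Li and S.-T.~Yau. On the parabolic kernel of the Schr\"odinger operator. Acta Math., 156 (1986), 153--201.

\bibitem{MMP}
P.~Mastrolia, D.D.~Monticelli and F.~Punzo. Nonexistence of solutions to parabolic differential inequalities with a potential on Riemannian manifolds. Math. Ann., 367 (2017), 929--963.

\bibitem{MP}
G.~Meglioli and F.~Punzo. Semigroup criteria for blow-up and global existence of semilinear heat equations on metric measure spaces. arXiv:2610.01588 (2026).

\bibitem{Mei}
P.~Meier. On the critical exponent for reaction-diffusion equations. Arch. Rational Mech. Anal., 109 (1990), 63--71.

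\bibitem{MiPo}
E.~Mitidieri and S.I.~Pohozaev. A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities. Proc. Steklov Inst. Math., 234 (2001), 1--362.

\bibitem{RY}
M.~Ruzhansky and N.~Yessirkegenov. Existence and non-existence of global solutions for semilinear heat equations and inequalities on sub-Riemannian manifolds, and Fujita exponent on unimodular Lie groups. J. Differential Equations, 308 (2022), 455--473.

\bibitem{Sug}
S.~Sugitani. On nonexistence of global solutions for some nonlinear integral equations. Osaka J. Math., 12 (1975), 45--51.

\bibitem{W81}
F.B.~Weissler. Existence and nonexistence of global solutions for a semilinear heat equation. Israel J. Math., 38 (1981), 29--40.

\bibitem{Zha}
Q.S.~Zhang. Blow-up results for nonlinear parabolic equations on manifolds. Duke Math. J., 97 (1999), 515--539.

\end{thebibliography}

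\end{document}
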